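# Harmonic cocycles and the failure of Moser's Liouville theorem on groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a group of polynomial growth, a symmetric finitely supported random walk has only constant bounded harmonic functions, and this remains true after any bounded change of weights. We show that on large classes of groups this Liouville theorem fails for weights that are arbitrarily close to 1 and tend to 1 at infinity. The classes are:

1. groups that fail Shalom's property $H_{\mathrm{FD}}$ at a rate of at least a fixed power of $\log\log$;
2. all infinite finitely generated torsion groups whose period growth is at most quasi-polynomial;
3. all finitely generated just infinite regular branch groups.

The result holds for every symmetric finitely supported generating measure. The proof uses a harmonic cocycle as a clock, which allows a static weight to act on the walk as a travelling wave.

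## Chapter 1. Introduction

This work studies how much of the structure of a group is forced by the stability of its Liouville property.

Throughout, $G$ is an infinite finitely generated group and $\mu$ is a symmetric probability measure whose support $S$ is finite and generates $G$. We write $|g|$ for word length, $d$ for the word metric, and $Pf(x)=\sum_s\mu(s)f(xs)$. A *weight* is a function $w:G\to(0,\infty)$. The *$w$-walk* has Markov operator
$$P_wf=\frac{P(wf)}{Pw}.$$
It is the reversible chain with conductances $w(x)w(y)\mu(x^{-1}y)$. If $\mu$ is uniform on the unit ball, it is the ball walk on the metric measure space $(G,d,w)$. A chain is *Liouville* if all its bounded harmonic functions are constant.

### 1.1. Stability under volume doubling

Moser's Harnack inequality [Mos] implies a Liouville theorem for every uniformly elliptic divergence form operator on $\mathbb R^n$. Grigor'yan [Gri] and Saloff-Coste [Sal] showed that the parabolic Harnack inequality on a manifold is equivalent to volume doubling together with the Poincaré inequality. Delmotte [Del] treated graphs, and Murugan and Saloff-Coste [MS] treated random walks on metric measure spaces. For later stability theorems see [BM] and [Eri].

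In particular, if $G$ is virtually nilpotent, the $w$-walk is Liouville whenever $\log w$ is bounded. This conclusion is much weaker than a Harnack inequality, and it is natural to ask which other groups satisfy it. For $w\equiv1$ there are many, including all groups of subexponential growth [KV].

### 1.2. Instability

Lyons [Lyo] showed that the Liouville property of graphs and manifolds is not a quasi-isometry invariant. Benjamini [Ben] gave examples of polynomial growth. These spaces are built for the purpose and are not homogeneous.

The closest earlier work on groups is that of Benjamini and Revelle [BR]. They showed that set recurrence and the Green function are unstable on certain Liouville lamplighter and polycyclic groups. They asked which property of a group causes such instability, and pointed out that their method depends on elements of infinite order. Here we destroy the Liouville property itself, by a method that also applies to torsion groups.

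### 1.3. Main results

**Definition 1.1.** The pair $(G,\mu)$ is *unstable* if for every $\varepsilon>0$ there is a weight $w$ such that $|w-1|\le\varepsilon$, $w(x)\to1$ as $|x|\to\infty$, and the $w$-walk is not Liouville.

Let $\pi$ be an orthogonal representation of $G$ on a real Hilbert space $\mathcal H$. A *normalized harmonic cocycle* is a map $b:G\to\mathcal H$ such that
$$b(xy)=b(x)+\pi(x)b(y),\qquad \sum_s\mu(s)b(s)=0,\qquad \sum_s\mu(s)\|b(s)\|^2=1 .$$
Every infinite amenable $G$ has one, by work of Mok, Korevaar–Schoen and Shalom (see [EO, §1]). For the $\mu$-walk $(X_k)$ started at the identity, put
$$\rho(k)=\sup_{\|v\|=1}\frac1k\,\mathbb E\langle b(X_k),v\rangle^2 .$$
By [Oza] and [EO], $G$ fails Shalom's property $H_{\mathrm{FD}}$ exactly when some such $b$ has $\rho(k)\to0$. Our main theorem asks for a very slow rate in this convergence.

**Theorem 1.2.** *Suppose that $(G,\mu)$ has a normalized harmonic cocycle with*
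$$\rho(k)\le(\log\log k)^{-60}\quad\text{for all large }k. \tag{1.1}$$
*Then $(G,\mu)$ is unstable.*

There is no assumption on growth or isoperimetry, and the cocycle need not be explicit. For the following groups we show that every normalized harmonic cocycle satisfies (1.1).

**Theorem 1.3.** *The pair $(G,\mu)$ is unstable for every $\mu$ in each of the following cases.*

*(a) For all large $r$, every element of length at most $r$ has order at most $\exp\exp\big((\log r)^{1/300}\big)$.*

*(b) $G$ is a just infinite self-similar regular branch group.*

**Example 1.4.** The bound in (a) exceeds $\exp((\log r)^A)$ for every $A$ and large $r$. So (a) covers the first Grigorchuk group and the other spinal groups whose period growth is shown to be polynomial in [BŠ, §7]. These have subexponential growth, so they are Liouville for $w\equiv1$. Part (b) covers the Gupta–Sidki and Fabrykowski–Gupta groups (see [BGŠ]).

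Condition (1.1) can also be checked directly. On $\mathbb Z\wr\mathbb Z$ with its standard generators, the lamp configuration is a harmonic cocycle into $\ell^2(\mathbb Z)$. Its covariance is diagonal, with entries proportional to expected local times, so $\rho(k)=O(k^{-1/2})$.

We expect that only virtually nilpotent groups are Liouville for all bounded weights. We do not prove this. Our argument covers neither the amenable groups with $H_{\mathrm{FD}}$ nor those where $\rho$ decays more slowly than (1.1).

### 1.4. Guide to the paper

Erschler and Ozawa [EO] showed that $\|b(X_k)\|^2/k\to1$ in probability when $\rho\to0$. Thus the position of the walk reveals the time, and a weight depending on $\|b\|^2$ behaves like a time-dependent weight. Bounded time-dependent weights can produce a drift, as shown by Huang and Kumagai [HK] (see also [ABGK]). The same effect is familiar from Brownian ratchets.

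Chapter 2 makes this clock quantitative and introduces Gaussian harmonic functions as space coordinates. Chapter 3 shows that a small travelling wave pushes such a coordinate in a chosen direction. Chapter 4 uses this to copy one bit of information from each scale to the next, which proves Theorem 1.2. Chapter 5 extracts an approximate finite-dimensional affine action when (1.1) fails. Chapter 6 rules out such actions for the groups in Theorem 1.3.

The letters $C,c$ denote positive constants depending only on $(G,\mu)$.

## Chapter 2. The clock and the Gaussian coordinates

### 2.1. Discrete calculus

Put
$$\nabla_sf(x)=f(xs)-f(x),\qquad \Gamma(f,g)=\sum_s\mu(s)\nabla_sf\,\nabla_sg,\qquad \Gamma(f)=\Gamma(f,f).$$
Then $|\nabla_sf|^2\le C\Gamma(f)$ for $s\in S$. Define
$$\kappa(x)=\|b(x)\|^2,\qquad W(x)=\sum_s\mu(s)\,\nabla_sb(x)\otimes\nabla_sb(x).$$
Since $\nabla_sb(x)=\pi(x)b(s)$, we have $\|\nabla_sb\|\le C$, $Pb=b$ and $P\kappa=\kappa+1$. The operator $W(x)$ is positive and has trace 1. By orthogonality of martingale increments,
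$$\Big\|\mathbb E_x\sum_{i<k}W(X_i)\Big\|_{\rm op}=k\rho(k)\qquad\text{for every }x\in G. \tag{2.1}$$

We use two standard inequalities. If a real martingale satisfies $|M_{k+1}-M_k|\le d_k$, where $d_k$ is known at time $k$, then
$$\mathbb P\Big(\max_{k\le N}|M_k-M_0|\ge a,\ \sum_{k<N}d_k^2\le V\Big)\le2e^{-a^2/2V}. \tag{2.2}$$
If a Hilbert space valued martingale has increments bounded by $B$, then by [Pin, Theorem 3.5]
$$\mathbb P\Big(\max_{k\le N}\|M_k-M_0\|\ge a\Big)\le2e^{-a^2/(2B^2N)}. \tag{2.3}$$

Let $\xi_1,\xi_2,\dots$ be independent isonormal Gaussian processes on $\mathcal H$, and set $u_j(x)=\xi_j(b(x))$. Almost surely $Pu_j=u_j$ for all $j$.

### 2.2. Typical trajectories

Assume (1.1) until the end of Chapter 4. For large $j$, let $n_j$ be the power of 2 in $[(\log j)^3,2(\log j)^3)$, and put
$$t_j=4^j,\qquad \ell_j=\sqrt{t_j/n_j}.$$
For now fix a large $j$ and write $t,n,\ell$ for $t_j,n_j,\ell_j$. Set
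$$u=u_j,\qquad u'=u_{j+1},\qquad Z=(U,U',T)=\Big(\frac u\ell,\ \frac{u'}\ell,\ \frac\kappa{\ell^2}\Big).$$
Divide the times $0\le k<16t$ into $16n^{14}$ consecutive *blocks* of length $\tau=t/n^{14}$. For a block $I$, write $\sum_If=\sum_{k\in I}f(X_k)$.

Let $\mathcal G$ be the event that the following four statements hold.

- **(G1)** $|\kappa(X_k)-\kappa(X_0)-k|\le t/100$ for all $k\le16t$.
- **(G2)** In each block, $Z(X_k)$ stays within $1/n$ of its value at the start of the block.
- **(G3)** For each block $I$, the sums $\sum_I(\Gamma(u)-1)$, $\sum_I(\Gamma(u')-1)$ and $\sum_I\Gamma(u,u')$ have absolute value at most $\tau/n$.
- **(G4)** $\sum_{k<16t}\Gamma(T)(X_k)\le1$.

**Lemma 2.1.** *Let $t\le\kappa(x)\le1.01t$. Let $\mathbb P$ be the joint law of $(\xi_j,\xi_{j+1})$ and an independent $\mu$-walk started at $x$. Then $\mathbb P(\mathcal G^c)\le e^{-cn^2}$ for large $j$, uniformly in $x$.*

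*Proof.* Each exceptional event below has probability at most $Ce^{-cn^2}$, so union bounds over the blocks are harmless.

*Step 1.* For a block $I$ put $Q_I=\sum_IW$. We claim that, outside an exceptional event,
$$\|Q_I\|_{\rm op}\le n^{-7}\tau. \tag{2.4}$$
Split $I$ into $K=n^{18}$ intervals of length $\tau'=t/n^{32}$, and write $Q_I=Q_1+\dots+Q_K$ accordingly. Since $\log\log\tau'\ge\log j$, assumption (1.1) gives $K\rho(\tau')\le1$. The variables
$$Y_i=\frac{\langle Q_1+\dots+Q_{i-1},\,Q_i\rangle_{\rm HS}}{\tau\tau'}$$
lie in $[0,1]$. By (2.1), the conditional mean of $Y_i$ at the start of the $i$-th interval is at most $\rho(\tau')$. Hence
$$\mathbb E\exp\sum_iY_i\le\big(1+(e-1)\rho(\tau')\big)^K\le e^2,$$
and $\sum_iY_i\le n^3$ with probability at least $1-e^{2-n^3}$. In that case
$$\|Q_I\|_{\rm HS}^2\le\frac{\tau^2}K\Big(1+2\sum_iY_i\Big)\le n^{-14}\tau^2 ,$$
which proves (2.4).

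*Step 2.* Condition on a path satisfying (2.4). Then $\sum_I\Gamma(u)$ has the law of $\sum_i\lambda_ig_i^2$, where the $g_i$ are independent standard Gaussians and the $\lambda_i$ are the eigenvalues of $Q_I$. We have $\sum\lambda_i=\tau$ and $\lambda_i\le n^{-7}\tau$. By Bernstein's inequality, a deviation from $\tau$ larger than $\tau/n$ has probability at most $2e^{-cn^5}$. The same holds for $u'$ and for $(u\pm u')/\sqrt2$. Polarization gives (G3).

*Step 3.* By (2.3), outside an exceptional event,
$$\|b(X_k)\|\le n^2\sqrt t,\qquad\|b(X_k)-v_I\|\le n^2\sqrt\tau\qquad(k\in I),$$
where $v_I$ is the value of $b(X_k)$ at the start of $I$. So $T$ moves by at most $2n^4\sqrt{t\tau}/\ell^2=2n^{-2}$ in a block.

Next apply (2.2) conditionally on the Gaussian processes, using (G3). Outside an exceptional event, $U$ and $U'$ move by at most $n^2\sqrt\tau/\ell\le n^{-4}$ in a block. This gives (G2).

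*Step 4.* Since $\nabla_s\kappa=2\langle b,\nabla_sb\rangle+\|b(s)\|^2$, we have
$$\Gamma(\kappa)\le C\big(\langle Wv_I,v_I\rangle+\|b-v_I\|^2+1\big).$$
Summing over the blocks, with (2.4) and Step 3, yields
$$\sum_{k<16t}\Gamma(T)(X_k)\le C\ell^{-4}\big(n^{-3}t^2+n^4t\tau+t\big)\le C/n .$$
This is (G4). Finally, apply (2.2) to the martingale $T(X_k)-k/\ell^2$ with $a=n/100$ and $V=C$. This gives (G1). ∎

Put $\gamma(x)=\max_{s\in S}|\nabla_sZ(x)|$. By (G1), (G3) and (G4), on $\mathcal G$ we have
$$\max_{k<16t}\gamma(X_k)\le\frac1n,\qquad\sum_{k<16t}\gamma(X_k)^2\le C_1n . \tag{2.5}$$

## Chapter 3. Travelling waves

### 3.1. The wave profile

For $0\le\alpha\le1/2$ define $\beta(\alpha)=1-\sqrt{1-\alpha^2}\ge\alpha^2/2$ and
$$\varphi(\alpha,\theta)=\int_0^\theta\frac{\beta(\alpha)+\alpha\cos r+\alpha\sin r}{2(1+\alpha\cos r)}\,dr .$$
The mean of $(1+\alpha\cos r)^{-1}$ over a period is $(1-\alpha^2)^{-1/2}$, so the integrand has mean zero. Therefore $\varphi$ is smooth and $2\pi$-periodic in $\theta$, and $|\varphi|\le C\alpha$.

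Fix a smooth function $\chi:\mathbb R\to[0,1]$ that is supported in $[3/2,7/2]$ and equals 1 on $[2,3]$. Define functions on $G$ by
$$\alpha_j=n_j^{-1/8}\chi(\kappa/t_j),\qquad\theta_j=\frac{u_j}{\ell_j}-\frac\kappa{2\ell_j^2},\qquad\Phi_j=\varphi(\alpha_j,\theta_j).$$
Then $|\Phi_j|\le Cn_j^{-1/8}$, and $\Phi_j$ vanishes outside
$$\Omega_j=\{1.5\,t_j\le\kappa\le3.5\,t_j\}.$$
The sets $\Omega_j$ are pairwise disjoint.

### 3.2. Drift over two consecutive scales

The next proposition says that $\Phi_j$ makes $u_j$ positive, and that $u_j$ stays positive while $\Phi_{j+1}$ acts.

**Proposition 3.1.** *Let $j$ be large and $t_j\le\kappa(x)\le1.01t_j$. Sample $(\xi_j,\xi_{j+1})$, and then run the $e^{\Phi_j+\Phi_{j+1}}$-walk from $x$. With joint probability at least $1-j^{-2}$, both of the following hold:*

*(a) $|\kappa(X_k)-t_j-k|\le t_j/50$ for $0\le k\le16t_j$;*

*(b) $u_j>0$ on $\{X_k\}\cup X_kS$ for $2t_j\le k\le16t_j$.*

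*Proof.* We keep the notation of §2.2. Call the joint law $\mathbb Q$, and put
$$\Phi=\Phi_j+\Phi_{j+1},\qquad w=e^\Phi,\qquad y=U+\alpha_j\sin\theta_j .$$
Regard $\Phi$ and $y$ as functions of $Z=(U,U',T)$. We have $\theta_j=U-T/2$, $\kappa/t=T/n$ and $\ell_{j+1}\ge\ell_j$. Hence all derivatives of $\Phi$ and $y$ of orders one to three are bounded uniformly in $j$.

*Step 1: the event $\mathcal G$ remains typical.* Include the Gaussian processes in the initial $\sigma$-field. The density of $\mathbb Q$ with respect to $\mathbb P$ up to time $k$ is
$$D_k=\prod_{i<k}\frac{w(X_{i+1})}{Pw(X_i)} .$$
Under $\mathbb P$, the $i$-th factor has conditional mean 1 and conditional second moment at most $1+C\gamma(X_i)^2$.

Let $\zeta$ be the minimum of $16t$ and the first $k$ with $\sum_{i\le k}\gamma(X_i)^2>C_1n$. Then $\mathbb ED_\zeta^2\le e^{Cn}$. By (2.5), $\zeta=16t$ on $\mathcal G$, so $\mathcal G$ is measurable at time $\zeta$. Cauchy–Schwarz and Lemma 2.1 give
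$$\mathbb Q(\mathcal G^c)\le e^{Cn}\,\mathbb P(\mathcal G^c)^{1/2}\le e^{-cn^2}. \tag{3.1}$$

*Step 2: the drift of $y$.* At a point where $\gamma\le1$, the $w$-walk takes the step $s$ with probability
$$\mu(s)\big(1+\nabla_s\Phi-(P\Phi-\Phi)+O(\gamma^2)\big).$$
Since $PZ-Z=(0,0,\ell^{-2})$, Taylor's formula gives $P\Phi-\Phi=O(\gamma^2+\ell^{-2})$ and
$$Py-y=\ell^{-2}y_T+\tfrac12y_{UU}\Gamma(U)+O\big(\gamma\,\Gamma(T)^{1/2}+\gamma^3\big),$$
$$\Gamma(\Phi,y)=y_U\big(\Phi_U\Gamma(U)+\Phi_{U'}\Gamma(U,U')\big)+O\big(\gamma\,\Gamma(T)^{1/2}+\gamma^3\big).$$
Here
$$y_U=1+\alpha_j\cos\theta_j,\qquad y_{UU}=-\alpha_j\sin\theta_j,\qquad y_T=-\tfrac12\alpha_j\cos\theta_j+O(1/n).$$
Since $\Phi_{j+1}$ does not depend on $U$, the definition of $\varphi$ gives
$$y_T+\tfrac12y_{UU}+y_U\Phi_U=\tfrac12\beta(\alpha_j)+O(1/n).$$
Combining these formulas,
$$\begin{aligned}P_wy-y={}&\ell^{-2}\Big[\tfrac12\beta(\alpha_j)+F_1(Z)\,(\Gamma(u)-1)+F_2(Z)\,\Gamma(u,u')+O(1/n)\Big]\\&+O\big(\gamma\,\Gamma(T)^{1/2}+\gamma^3+\gamma\ell^{-2}\big),\end{aligned}\tag{3.2}$$
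where $F_1=\frac12y_{UU}+y_U\Phi_U$ and $F_2=y_U\Phi_{U'}$ are bounded and Lipschitz, uniformly in $j$.

*Step 3: summation on $\mathcal G$.* In each block, replace $F_1$ and $F_2$ by their values at the start of the block. By (G2) and (G3), the two terms containing them contribute $O(\tau/(n\ell^2))$ per complete block, and hence $O(1)$ in total. An incomplete block contributes $O(\tau/\ell^2)$.

By (G4), (2.5) and Cauchy–Schwarz, the error terms in (3.2) contribute $O(\sqrt n)$. Thus for every $k\le16t$,
$$A_k:=\sum_{i<k}(P_wy-y)(X_i)\ \ge\ \frac1{2\ell^2}\sum_{i<k}\beta(\alpha_j(X_i))-C\sqrt n .$$
Statement (a) follows from (G1). It implies that $\alpha_j(X_i)=n^{-1/8}$ for $1.1t\le i\le1.9t$. Since $t/\ell^2=n$, for large $j$ we obtain
$$A_k\ge n^{3/4}/6\qquad(2t\le k\le16t).$$

*Step 4: the fluctuations.* The process $y(X_k)-y(x)-A_k$ is a $\mathbb Q$-martingale with increments at most $C\gamma(X_k)$. By (2.2) and (2.5), the probability that $\mathcal G$ holds and this martingale exceeds $n^{3/4}/20$ in absolute value by time $16t$ is at most $2e^{-c\sqrt n}$.

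The variable $U(x)$ is a centered Gaussian of variance at most $1.01n$. So $|U(x)|\le n^{3/4}/20$ except with probability $2e^{-c\sqrt n}$.

On $\mathcal G$ and outside these two events, $U(X_k)\ge n^{3/4}/15-2$ for $2t\le k\le16t$. For $k<16t$, (2.5) then gives (b). To include the neighbours of $X_{16t}$, note that they can be treated as in Step 1. Under $\mathbb P$, the variables $\nabla_sU(X_{16t})$ are conditionally Gaussian with variance at most $C/\ell^2$. So they are all at most 1 in absolute value, except with probability $e^{-cn^2}$. Adding this condition to $\mathcal G$ preserves (3.1).

The total probability of failure is at most $Ce^{-c\sqrt n}$. This is less than $j^{-2}$, since $\sqrt n\ge(\log j)^{3/2}$. ∎

## Chapter 4. Construction of the weight

In this chapter we prove Theorem 1.2. We first let all the waves travel in one direction. We then let the sign of $u_j$ choose the direction of the wave at the next scale.

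### 4.1. Waves in a fixed direction

Fix a large $J$ and put $w^+=\exp\sum_{j\ge J}\Phi_j$. The function $\sqrt\kappa$ is Lipschitz and unbounded, so there is a point $x_0$ with $t_J\le\kappa(x_0)\le1.01t_J$.

Sample the Gaussian processes and run the $w^+$-walk from $x_0$. Let $\sigma_j$ be the first time at which $\kappa\ge t_j$, so that $\sigma_J=0$. Let $E_j$ be the event that $\sigma_j<\infty$ and that $(X_{\sigma_j+k})_k$ satisfies (a) and (b) of Proposition 3.1.

Up to time $\sigma_j$, the walk uses the weight only on $\{\kappa\le1.01t_j\}$, where it depends only on the $\xi_i$ with $i<j$. Therefore, given $\sigma_j<\infty$ and $X_{\sigma_j}$, the pair $(\xi_j,\xi_{j+1})$ has its original law. Also $t_j\le\kappa(X_{\sigma_j})\le1.01t_j$.

A path satisfying (a) lies, together with its neighbours, in $\{0.9t_j\le\kappa\le18t_j\}$. On this set $w^+=e^{\Phi_j+\Phi_{j+1}}$. Proposition 3.1 therefore shows that $\{\sigma_j<\infty\}\setminus E_j$ has probability at most $j^{-2}$. On $E_j$ we have $\sigma_{j+1}\le\sigma_{j+2}\le\sigma_j+16t_j$. It follows that
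$$E^+=\bigcap_{j\ge J}E_j\quad\text{has probability at least }1-\sum_{j\ge J}j^{-2}. \tag{4.1}$$

**Lemma 4.1.** *On $E^+$, the walk visits $\Omega_{j+1}$ for every $j\ge J$. If $z\in\Omega_{j+1}$ is within distance 1 of the path, then $u_j(z)>0$ and $d(x_0,z)\le23t_j$. From time $\sigma_{J+1}$ on, the path and its neighbours avoid $\Omega_J$.*

*Proof.* By (a), we have $\kappa(X_k)\ge0.98t_i$ for all $k\ge\sigma_i$ and $i\ge J$. This gives the last assertion. The first follows directly from (a).

If $z\in\Omega_{j+1}$ and $d(z,X_k)\le1$, then $5.9t_j\le\kappa(X_k)\le14.1t_j$. Hence $\sigma_j\le k<\sigma_{j+2}\le\sigma_j+16t_j$, and (a) forces $k\ge\sigma_j+2t_j$. Now (b) gives $u_j(z)>0$. Finally $k\le\sum_{i\le j}16t_i\le22t_j$. ∎

### 4.2. Proof of Theorem 1.2

Define $w^-$ and $E^-$ in the same way, with every $\xi_j$ replaced by $-\xi_j$. By (4.1), for large $J$ there is a realization of $(\xi_j)$ such that $E^+$ has probability greater than $3/4$ for the $w^+$-walk and $E^-$ has probability greater than $3/4$ for the $w^-$-walk. Fix this realization.

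Define the disjoint sets
$$A^\pm=\bigcup_{j\ge J}\{z\in\Omega_{j+1}:\ \pm u_j(z)>0,\ d(x_0,z)\le23t_j\}.$$
Let $w=w^+$ on $A^+$, $w=w^-$ on $A^-$, and $w=1$ elsewhere. On $\Omega_{j+1}$, the function $\log w$ is finitely supported and bounded by $Cn_{j+1}^{-1/8}$. Hence $w\to1$ at infinity, and $|w-1|\le\varepsilon$ if $J$ is large.

Apply Lemma 4.1 and the strong Markov property at $\sigma_{J+1}$. We obtain a point $x^+$ from which, with probability greater than $3/4$, the $w^+$-walk has the following three properties:

- it visits $A^+$ infinitely often;
- it never visits $A^-$;
- $w=w^+$ at all points within distance 1 of its path.

The laws of the $w$-walk and the $w^+$-walk agree on the set of paths with the third property. So the same statement holds for the $w$-walk from $x^+$. Similarly, there is a point $x^-$ from which the $w$-walk never visits $A^+$ with probability greater than $3/4$.

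Let $h(x)$ be the probability that the $w$-walk from $x$ visits $A^+$ infinitely often. Then $0\le h\le1$, $P_wh=h$, $h(x^+)>3/4$ and $h(x^-)<1/4$. ∎

## Chapter 5. Approximate affine actions

Let $b$ be a normalized harmonic cocycle for which (1.1) fails. In this chapter and the next, $t\to\infty$ along a sequence of integers with
$$\rho:=\rho(t)>(\log\log t)^{-60}.$$
Call a quantity *moderate* if it is at most $t^{o(1)}$, and *negligible* if it is at most $t^{-1/2+o(1)}$. These bounds will be uniform over the group elements under consideration. We write $A\approx B$ if $\|A-B\|$ is negligible. Put $q=\lfloor\exp\sqrt{\log t}\rfloor$, which is moderate.

The first lemma is a finite-time version of an argument of Ozawa [Oza].

**Lemma 5.1.** *There is an orthogonal projection $\Pi$ of rank $m\le4(\log\log t)^{120}$ such that $\langle\Pi,W(e)\rangle_{\rm HS}\ge\rho^2/2$ and such that $\eta=\max_{s\in S}\|\pi(s)\Pi-\Pi\pi(s)\|_{\rm op}$ is negligible.*

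*Proof.* The map $\mathcal TA=\sum_s\mu(s)\pi(s)A\pi(s)^*$ is a self-adjoint contraction on Hilbert–Schmidt operators. It preserves positivity and trace. Put
$$\mathcal A=\frac1t\sum_{k<t}\mathcal T^k,\qquad D=\mathcal A^2W(e).$$
Then $D$ is positive with trace 1. By (2.1),
$$\langle D,W(e)\rangle_{\rm HS}=\|\mathcal AW(e)\|_{\rm HS}^2\ge\rho^2 .$$
Moreover $\|(1-\mathcal T)D\|_{\rm HS}\le2/t$, so
$$\sum_s\mu(s)\|\pi(s)D-D\pi(s)\|_{\rm HS}^2=2\langle(1-\mathcal T)D,D\rangle_{\rm HS}\le4/t .$$

At most $4/\rho^2$ eigenvalues of $D$ exceed $\rho^2/4$. Hence $(\rho^2/4,\rho^2/2)$ contains an open interval of length $\rho^4/20$ free of eigenvalues. Let $\Pi$ be the spectral projection above this interval. It has rank at most $4/\rho^2$. The inequality $D\le\Pi+\rho^2/2$ gives the lower bound on $\langle\Pi,W(e)\rangle_{\rm HS}$. Comparing matrix entries in an eigenbasis of $D$ gives $\eta\le C\rho^{-4}t^{-1/2}$. ∎

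Let $M(g)=\Pi\pi(g)\Pi$, viewed as a contraction of $\Pi\mathcal H$, and let $\bar b=\Pi b$. We have $M(g^{-1})=M(g)^*$ and $\|\Pi\pi(g)(1-\Pi)\|\le|g|\eta$. So for $g,h$ of moderate length,
$$M(gh)\approx M(g)M(h),\qquad\bar b(gh)\approx\bar b(g)+M(g)\bar b(h). \tag{5.1}$$
These relations may be applied a moderate number of times. The next lemma says that this approximate action has a long orbit.

**Lemma 5.2.** *For large $t$, some $g$ with $|g|\le q^4$ satisfies $\|\bar b(g)\|\ge q^{3/2}$.*

*Proof.* Take $N=q^4$. Since $\|\mathcal T^k\Pi-\Pi\|_{\rm op}\le k\eta$,
$$\mathbb E\|\bar b(X_N)\|^2=\sum_{k<N}\langle\mathcal T^k\Pi,W(e)\rangle_{\rm HS}\ge N(\rho^2/2-N\eta)\ge q^3 .\qquad∎$$

## Chapter 6. Applications

We now prove Theorem 1.3. If $G$ is nonamenable, the $\mu$-walk itself is not Liouville [KV], and $w\equiv1$ suffices. If $G$ is amenable, it has a normalized harmonic cocycle. By Theorem 1.2, it is enough to assume that (1.1) fails and to contradict Lemma 5.2.

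### 6.1. Torsion groups

The argument is an approximate form of the Bieberbach–Frobenius proof of the Jordan–Schur theorem. Shrinking commutators in an approximate representation were used by Shalom and Tao [ST].

Write $[g,h]=ghg^{-1}h^{-1}$ and $\delta(g)=\|M(g)-1\|_{\rm op}$. For elements of moderate length, (5.1) shows that $\delta$ is conjugation invariant up to a negligible error, and that $\delta(gh^{-1})\approx\|M(g)-M(h)\|$.

**Lemma 6.1.** *Let $g,h$ have moderate length. The following hold up to negligible additive errors.*

*(i) $\delta([g,h])\le2\delta(g)\delta(h)$.*

*(ii) If $g$ has order at most $q$ and $\delta(g)\le1/q$, then $\delta(g)=0$ and $\bar b(g)=0$.*

*(iii) If $g$ has order at most $q$ and $\delta(h)\le1/16$, then $\delta([g,h])\le3q^3\,\delta([g,[g,h]])$.*

*Proof.* For (i), note that $M(g)M(h)-M(h)M(g)$ is unchanged when the identity is subtracted from both matrices.

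In (ii) and (iii), let $p$ be the order of $g$. We may assume $p\ge2$.

For (ii), the matrix $\Sigma=p^{-1}\sum_{i<p}M(g)^i$ is within $1/2$ of the identity. Since $g^p=e$, (5.1) gives $\Sigma(M(g)-1)\approx0$ and $\Sigma\bar b(g)\approx0$. Now invert $\Sigma$.

For (iii), put $g'=hgh^{-1}$. Then $[g,h]=gg'^{-1}$, and $[g,[g,h]]$ is conjugate to $(g'g)(gg')^{-1}$. Hence
$$\omega:=\|M(g)M(g')-M(g')M(g)\|\approx\delta([g,[g,h]]).$$
Complexify. For each $p$-th root of unity $\lambda$, let $E_\lambda=p^{-1}\sum_{i<p}\lambda^{-i}M(g)^i$, and define $E'_\lambda$ from $g'$ in the same way. These matrices are contractions, and they are idempotent up to negligible errors.

We have $\|E_\lambda E'_\lambda-E'_\lambda E_\lambda\|\le q^2\omega$. Also $\|E_\lambda-E'_\lambda\|\le1/4$, because $E'_\lambda\approx M(h)E_\lambda M(h)^*$. Idempotents satisfy
$$(E-E')^3=E-E'-EE'E+E'EE'.$$
Therefore, up to a negligible error,
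$$\|E_\lambda-E'_\lambda\|\le\tfrac1{16}\|E_\lambda-E'_\lambda\|+2q^2\omega .$$
Since $M(g)-M(g')=\sum_\lambda\lambda(E_\lambda-E'_\lambda)$, part (iii) follows. ∎

*Proof of Theorem 1.3(a).* Consider sets $R\ni e$ that are connected in the Cayley graph and whose matrices $M(r)$, $r\in R$, are pairwise more than $1/20$ apart. By volume comparison, such a set has at most $L=41^{m^2}$ elements. Note that
$$\log L\le C(\log\log t)^{240},\qquad\text{so}\qquad L=q^{o(1)} .$$

Take a maximal such $R$. Its elements have length less than $L$. By maximality, for each $r\in R$ and $s\in S$ there is $r'\in R$ with $\|M(rs)-M(r')\|\le1/20$. Choosing one $r'$ for each pair, we obtain a set $F$ of at most $L|S|$ elements $f=rsr'^{-1}$. Each satisfies $|f|\le2L$ and $\delta(f)\le1/16$. By induction, every element of length $N$ can be written as $f_1\cdots f_Nr$ with $f_i\in F$ and $r\in R$.

We claim that
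$$M([f',f])\approx1\quad\text{and}\quad\bar b([f',f])\approx0\qquad(f,f'\in F). \tag{6.1}$$
Put $h_0=f$, $h_1=f'$ and $h_{i+1}=[h_i,h_{i-1}]$, and let $k=\lceil2\log\log t\rceil$. For $i\le k$ we have $|h_i|\le2\cdot4^kL$. Since
$$\big(\log(2\cdot4^kL)\big)^{1/300}=o(\log\log t),$$
the hypothesis shows that all these elements have order at most $q$.

By Lemma 6.1(i), the numbers $a_i=4\delta(h_i)$ satisfy $a_0,a_1\le1/4$ and $a_{i+1}\le\max(a_ia_{i-1},1/q)$. Thus $a_i\le\max(4^{-\phi_i},1/q)$, where $\phi_0=\phi_1=1,\phi_2=2,\dots$ are the Fibonacci numbers. In particular, $\delta(h_i)\le1/16$ for all $i\le k$, and $\delta(h_k)\le1/q$. By (ii), $\delta(h_k)$ is negligible.

Now $h_{i+2}=[h_i,[h_i,h_{i-1}]]^{-1}$. So (iii) gives $\delta(h_{i+1})\le3q^3\delta(h_{i+2})$ for $1\le i\le k-2$, up to a negligible error. As $(3q^3)^k$ is moderate, $\delta(h_2)$ is negligible. One more application of (ii) proves (6.1).

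Let $|g|\le q^4$, and write $g=f_1\cdots f_Nr$ with $N\le q^4$. By (5.1) and (6.1), exchanging two adjacent factors $f_i$ changes $\bar b$ by a negligible amount. After at most $q^8$ exchanges, equal factors are adjacent. Each $f\in F$ has order at most $q$, so the resulting element has length at most $2qL|F|+L$. Hence
$$\|\bar b(g)\|\le CqL^2=q^{1+o(1)},$$
which contradicts Lemma 5.2. ∎

### 6.2. Branch groups

We recall the terminology from [BGŠ]. The group $G$ acts faithfully and level-transitively on the tree of words over a finite alphabet $\mathsf X$. It is *self-similar* if all sections $g_v$ of its elements lie in $G$. Let $v*k$ denote the automorphism that acts as $k$ below the vertex $v$ and trivially elsewhere. The group is *regular branch* if it has a normal subgroup $K$ of finite index with $v*K\subseteq K$ for all $v$. It is *just infinite* if it is infinite and all its proper quotients are finite.

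The subgroup $K'=[K,K]$ is normal in $G$. It is nontrivial, since $[k,v*k]\ne e$ whenever $k\in K$ moves $v$. So $K'$ has finite index when $G$ is just infinite. In that case $K$ and $K'$ are finitely generated and undistorted in $G$.

The linear dependence argument below goes back to Abért [Abé].

*Proof of Theorem 1.3(b).* Let $\widehat M(g)$ be the $(m+1)\times(m+1)$ matrix of the affine map $z\mapsto M(g)z+\bar b(g)$. On elements of moderate length, $\widehat M$ has moderate norm and is approximately multiplicative, by (5.1).

Fix a finite generating set $S_K$ of $K$. Let $\nu$ be minimal with $|\mathsf X|^\nu>|S_K|^2(m+1)^2$. The maps $k\mapsto x*k$ and $g\mapsto g_x$, for $x\in\mathsf X$, increase length by at most a constant factor. So for $v$ at level $\nu$,
$$|v*k|\le C^\nu|k|,\qquad|g_v|\le C^\nu|g|,$$
and $C^\nu=(m+1)^{O(1)}$ is moderate.

Fix $a,a'\in S_K$. Among any $(m+1)^2+1$ vertices of level $\nu$ there is a linear relation $\sum_vc_v\widehat M(v*a)=0$, normalized so that $c_{v_0}=\max|c_v|=1$. For $v\ne v_0$, the elements $v*a$ and $v_0*a'$ commute. Taking the commutator of the relation with $\widehat M(v_0*a')$ shows that $\widehat M(v_0*[a,a'])\approx1$.

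Thus $\widehat M(v*[a,a'])\approx1$ for all but at most $(m+1)^2$ vertices $v$. By the choice of $\nu$, one vertex $v$ has this property for all pairs $a,a'$. Each element of a fixed finite generating set of $K'$ is a product of boundedly many conjugates of the $[a,a']^{\pm1}$ by fixed elements of $K$. Therefore
$$\widehat M(v*k)\approx1\quad\text{for all }k\in K'\text{ of moderate length}. \tag{6.2}$$

Every other vertex of level $\nu$ is $gv$ for some $g$ with $|g|\le|\mathsf X|^\nu$, and $g(v*k)g^{-1}=(gv)*(g_vkg_v^{-1})$. So (6.2) holds at every vertex of level $\nu$. It follows that $\widehat M(h)\approx1$ for every element $h$ of moderate length in $H=\prod_{|v|=\nu}v*K'$.

The index of $H$ in $G$ is at most
$$L=(|\mathsf X|^\nu)!\,[G:K']^{|\mathsf X|^\nu}=q^{o(1)}.$$
Every $g$ with $|g|\le q^4$ can thus be written as $hr$ with $h\in H$ and $|r|\le L$. Then $\bar b(g)\approx\bar b(r)$, so $\|\bar b(g)\|\le CL$. This contradicts Lemma 5.2. ∎

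### 6.3. Directions for future work

**Problem 6.2.** Can (1.1) be replaced by $\rho(k)\to0$?

A positive answer would show that an infinite group which is Liouville for all bounded weights has $H_{\mathrm{FD}}$. By [Sha], such a group would have a finite index subgroup mapping onto $\mathbb Z$. In our proof the rate is needed to make the probabilities of error at the different scales summable.

**Problem 6.3.** Suppose that the $w$-walk on $G$ is Liouville whenever $\log w$ is bounded. Must $G$ be virtually nilpotent?
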